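\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The Hodge number $h^{1,1}$ of fibred surfaces]{A term of order $g(b-1)$ in the inequality on the Hodge number $h^{1,1}$ of fibred surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add a new term to the lower bound of Lu, Tan, Yu and Zuo for $h^{1,1}$ of a surface fibred in curves of genus $g$ over a curve of genus $b$. Up to an error bounded by a count of nodes in the singular fibers, the term is $\frac1{30}(g-3q_f-1)(b-1)$. If the general fiber is not a cover of low degree, we obtain a term of the optimal order $g(b-1)$ for every relative irregularity $q_f$. As an application, the Arakelov inequality which counts only the fibers with non-compact Jacobian is improved by a uniform factor for all $g\geq5$.
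\end{abstract}
\maketitle

\section{Introduction and main results}

Let $f:S\to C$ be a fibration of a smooth complex projective surface, with connected fibers of genus $g$, over a curve of genus $b$. Put $q_f=q(S)-b$. We denote the singular fibers by $F_1,\dots,F_s$, and the number of components of $F_i$ by $\ell(F_i)$. The following bound extends an inequality of Beauville \cite{Bea81}.

\begin{theorem}[\cite{LTYZ}, Theorem 1.3]\label{old}
\begin{equation}\label{eqold}
h^{1,1}(S)\geq 2q_fb+2+\sum_{i=1}^s(\ell(F_i)-1).
\end{equation}
\end{theorem}

The genus $g$ does not appear in \eqref{eqold}, although for a fiber bundle the two sides differ by $2(g-q_f)(b-1)$. We will recover a term of this order. A blowing-up adds one to both sides, so we assume that $f$ is relatively minimal.

For a fiber $F$, let $g(F)$ be the sum of the geometric genera of its components. Let $N_{\overline F}=g-p_a(\overline F_{\rm red})$, where $\overline F$ is the normal crossing model. If $F$ is semistable, let $n(F)$ be the number of nodes of its \emph{stable} model, so that a chain of $(-2)$-curves of any length counts once. Define
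$$
\nu(F)=\begin{cases}\min\{n(F),\ g(F)-q_f\}&\text{if $F$ is semistable},\\
g(F)-q_f+N_{\overline F}&\text{otherwise.}\end{cases}
$$
By \cite[\S1]{LTYZ}, $0\leq\nu(F)\leq g-q_f$.

\begin{theorem}\label{main}
For every fibration with $g\geq5$ and $b\geq1$,
\begin{align*}
h^{1,1}(S)\geq{}& 2q_fb+2+\sum_{i=1}^s(\ell(F_i)-1)\\
&+\frac{g-3q_f-1}{30}\,(b-1)-\sum_{i=1}^s\nu(F_i).
\end{align*}
\end{theorem}

The next result reaches larger values of $q_f$.

\begin{theorem}\label{main2}
Let $b\geq1$, $q_f\leq g-2$, and let $m\geq3$ be an integer. Assume that the general fiber has no morphism of degree $e$ onto a curve with $3\leq e<m$. Then
\begin{align*}
h^{1,1}(S)\geq{}& 2q_fb+2+\sum_{i=1}^s(\ell(F_i)-1)\\
&+\frac{(g-q_f-2)^2-(2g/m)^2}{10g}\,(b-1)-2\log m\sum_{i=1}^s\nu(F_i).
\end{align*}
\end{theorem}

Xiao \cite{Xia87} proved that $q_f\leq(5g+1)/6$ unless $f$ is locally trivial. So for $m=13$ and large $g$, the coefficient of $b-1$ is at least a fixed positive multiple of $g$ for all such fibrations, whatever $q_f$ is. This order is optimal (Example \ref{ex1}).

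By \cite[Theorem 1.4]{LTYZ}, improving \eqref{eqold} amounts to improving an Arakelov inequality. The closest earlier results concern the case of equality.
\begin{itemize}
\item Lu and Zuo \cite{LZ13} showed that a semistable family with strictly maximal Higgs field has $g\leq4$.
\item Chen \cite[Theorem 4.1]{Che26} allows a unitary part, and gets $g\leq 21$ for families unramified over a Shimura curve.
\item Hu, L\"u and Zuo \cite{HLZ26}, extending work of L\"u, Yang and Zuo, proved strictness for every subbundle of rank at least two of $f_*\omega_{S/C}$, when all singular fibers are counted.
\end{itemize}
These statements give no gain proportional to $b-1$. Nor does the combination of the slope inequality \cite{CH88,Xia87} with the canonical class inequality \cite{Voj88}, which reproduces exactly the Arakelov constant. The Miyaoka--Yau inequality $h^{1,1}(S)\geq\chi(\sO_S)+2q(S)$ does not retain the term $\sum(\ell(F_i)-1)$.

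Our theorems follow from an estimate for individual slopes. Let $f$ be semistable and $\Sigma\subset C$ a finite set. Put
$$
\beta=b-1+\tfrac12|\Sigma|,\qquad n=\sum_{f(F_i)\notin\Sigma}n(F_i).
$$
Let $\mu_1\geq\dots\geq\mu_g\geq0$ be the Harder--Narasimhan slopes of $f_*\omega_{S/C}$, repeated according to rank. Let $W_k$ be the smallest term of the filtration of rank at least $k$. For $k\geq2$ it defines a map $\varphi_k$ from the general fiber onto a projective curve.

\begin{theorem}\label{slope}
Assume $\beta\geq0$ and $3\leq k\leq g$. If $\deg\varphi_k\leq2$, then
$$
\mu_k\leq\Big(1-\frac{k-2}{10g}\Big)\beta+\frac{5n}{6(k-1)}.
$$
\end{theorem}

\begin{corollary}\label{ara}
Let $f$ be non-isotrivial and semistable of genus $g\geq5$, and let $s_1$ be the number of fibers with non-compact Jacobian. Then
\begin{equation}\label{eqara}
\deg f_*\omega_{S/C}\leq\frac12\Big(g-\frac{g-4}{180}\Big)(2b-2+s_1).
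\end{equation}
In particular, if $s_1=0$, then for any number of singular fibers
$$
h^{1,1}(S)\geq 2q_fb+2+\sum_{i=1}^s(\ell(F_i)-1)+\Big(\frac{g-4}{90}-2q_f\Big)(b-1).
$$
\end{corollary}

This sharpens the bound $\frac12(g-q_f)(2b-2+s_1)$ of Viehweg and Zuo \cite[Corollary 1.5]{LTYZ} when $q_f<(g-4)/180$. The range $g\geq5$ is optimal (Example \ref{ex2}).

\begin{remark}
The statement one would like is that $c(g-q_f)(b-1)$ can be added to \eqref{eqold} for all fibrations of large genus, with an absolute constant $c>0$. We do not prove this. We cannot remove the error $\sum\nu(F_i)$ in general. For $q_f\geq (g-1)/3$ we also need the hypothesis on covers. The obstacle there is that the ramification curve of a family of non-Galois covers may be tangent to smooth fibers, so that Lemma \ref{fixed} has no analogue.
\end{remark}

\section{Proof of Theorem \ref{slope}}

We bound the self-intersection of the moving part of $W_k$ from above by Miyaoka's inequality, and from below by Castelnuovo's lemma. For double covers the lower bound can vanish, and we add a small multiple of the ramification curve. The use of a curve with a variable weight is borrowed from \cite{Miy08}.

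\begin{theorem}[Miyaoka \cite{Miy84}; see also \cite{Lan01}]\label{miy}
Let $D$ be a reduced normal crossing divisor on a smooth projective surface $X$. If $\mathcal F\subset\Omega^1_X(\log D)$ is locally free of rank two and $c_1(\mathcal F)$ is pseudo-effective, then $c_1(\mathcal F)^2\leq3c_2(\mathcal F)$.
\end{theorem}

In this section $f$ is semistable. We write $K$ for the nef divisor $K_{S/C}$ and $F$ for the class of a fiber. Let $\tilde S\to S$ be the blowing-up of all nodes of the fibers. Pull-backs to $\tilde S$ keep their names.

Let $\Lambda$ be the part of the fibers of $\tilde S$ over $C\setminus\Sigma$, taken with multiplicities, which is contracted to the nodes of the stable model. It consists of $n$ disjoint chains. The ends of each chain have multiplicity two, so the chain has intersection number $4$ with the rest of its fiber. Hence
\begin{equation}\label{lam}
\Lambda^2=-4n,\qquad K\Lambda=0.
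\end{equation}

Let $R$ be either zero or the one-dimensional part of the fixed locus of an involution $\iota\neq\mathrm{id}$ of $S$ over $C$. It is smooth. Let $\tilde R$ be its strict transform, and put $\rho=RF\leq2g+2$.

\begin{lemma}\label{fixed}
The curve $\tilde R$ is horizontal. It meets each reduced fiber of $\tilde S$ transversally at smooth points. Moreover, $\tilde R^2=-KR$ and $\tilde R\Lambda\leq2n$.
\end{lemma}

\begin{proof}
Near a point of $R$, choose coordinates with $\iota(u,v)=(u,-v)$. Then $R=\{v=0\}$ and $f=\phi(u,v^2)$. If $f$ is smooth at this point, then $\partial\phi/\partial u\neq0$, so $R$ is transversal to the fiber. At a node, the quadratic part of $f$ is $\alpha u^2+\alpha'v^2$ with $\alpha\alpha'\neq0$. There $R$ is transversal to both branches and simply ramified over $C$. This proves the first two assertions. By adjunction and the Hurwitz formula, $(K+R)R$ is the number of nodes on $R$. That number is also $R^2-\tilde R^2$, so $\tilde R^2=-KR$.

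Let $\Lambda_p$ be the chain over a node $p$ of the stable model. Then $\tilde R\Lambda_p$ counts the fixed points of $\iota$ on a nearby fiber which tend to $p$. If there are any, they lie in an invariant annulus. A non-trivial holomorphic involution of an annulus has at most two fixed points.
\end{proof}

\begin{lemma}\label{upper}
Let $P$ be a pseudo-effective $\mathbb Q$-divisor on $\tilde S$ such that $K+\tilde R-P$ is effective. Then
$$
P^2\leq2\beta\,PF+\tfrac32P\Lambda+3n.
$$
\end{lemma}

\begin{proof}
The divisor $D=(\Lambda+f^*\Sigma)_{\rm red}+\tilde R$ has normal crossings. We claim that there is an exact sequence of vector bundles
\begin{equation}\label{seq}
0\to f^*\omega_C(\Sigma)\otimes\sO(\Lambda)\to\Omega^1_{\tilde S}(\log D)\to\sO(K+\tilde R)\to0.
\end{equation}
Let $t$ be a local parameter on $C$. Off the vertical part of $D$, the first sheaf is generated by $dt$, which has no zero as a logarithmic form by Lemma \ref{fixed}. At a point where all branches of the fiber lie in $D$, it is generated by $dt/t$. At the remaining points $t=x^2y$ and $D=\{x=0\}$, and it is generated by $y\,dt/t=2y\,dx/x+dy$. So it is a subbundle. The exceptional curves of $\tilde S\to S$ have multiplicity two in the fibers, and all other components have multiplicity one. Therefore
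$$K_{\tilde S}+D=K+f^*(K_C+\Sigma)+\Lambda+\tilde R,$$
which identifies the quotient.

By a log resolution and Kawamata's covering trick, there is a generically finite morphism $\psi:S'\to\tilde S$, with $S'$ smooth and projective, such that $\psi^*P$ and $\frac12\psi^*\Lambda$ are integral and $D'=\psi^{-1}(D)_{\rm red}$ has normal crossings. In the pull-back of \eqref{seq}, take the inverse image of $\sO(\psi^*P)$, and twist it by $-\frac12\psi^*\Lambda$. We get a rank two bundle $\mathcal F\subset\Omega^1_{S'}(\log D')$. Its Chern roots are the pull-backs of
$$2\beta F+\tfrac12\Lambda\qquad\text{and}\qquad P-\tfrac12\Lambda .$$
Theorem \ref{miy} and \eqref{lam} give
\[
P^2+4\beta\,PF\leq3\big(2\beta\,PF+\tfrac12P\Lambda+n\big).\qedhere
\]
\end{proof}

The next lemma is a relative form of Castelnuovo's argument. Taking the determinant of a multiplication map follows Cornalba and Harris \cite{CH88}.

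\begin{lemma}\label{lower}
Let $h:Y\to C$ be a fibration of a smooth projective surface, with fiber class $F$. Let $W$ be a vector bundle on $C$ of rank at least $k\geq3$ and minimal slope $w$. Let $h^*W\to L$ be a map to a line bundle, surjective outside a finite set, which sends the general fiber birationally onto a nondegenerate curve of degree $d$. Put $M=L-wF$. If $j$ is an integer with $j(k-2)\geq d-1$, then
$$K_{Y/C}M\leq(2j-1)M^2.$$
\end{lemma}

\begin{proof}
Let $p:\BP\to C$ be the bundle of lines in $W$. Let $\Gamma\subset Y\times_C\BP$ be the zero divisor of $\sO_\BP(-1)\to L$, that is, the universal hyperplane section. A fiber of $\Gamma\to\BP$ is infinite only if the corresponding section vanishes on a component of a fiber of $h$. This happens over finitely many points of $C$, and over each of them on a finite union of proper linear subspaces. So $\Gamma$ is finite and flat of degree $d$ over an open set $\BP^0$ whose complement has codimension at least two.

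Let $\mathcal V$ be the direct image of $L^j|_\Gamma$ on $\BP^0$. It is locally free of rank $d$. From the sequence
$$0\to L^{j-1}\otimes\sO_\BP(-1)\to L^j\to L^j|_\Gamma\to0$$
we get $\det\mathcal V=p^*\mathcal N\otimes\sO_\BP(a)$, where
$$
\mathcal N=\det Rh_*L^j\otimes(\det Rh_*L^{j-1})^{-1},\qquad a=(j-1)d+1-\gamma,
$$
and $\gamma$ is the genus of the fibers. By Riemann--Roch,
$$2\deg\mathcal N=(2j-1)L^2-K_{Y/C}L.$$

A general hyperplane section consists of $d\leq j(k-2)+1$ points in linearly general position, in a projective space of dimension at least $k-2$. Such points impose independent conditions on forms of degree $j$ \cite[Ch.~III, \S\S1--2]{ACGH}. Thus $p^*\Sym^jW\to\mathcal V$ is generically surjective. Its $d$-th exterior power extends to $\BP$. Pushing down to $C$, we find that $a\geq0$ and that there is a non-zero map
$$\textstyle\bigwedge^d\Sym^jW\otimes\Sym^aW\longrightarrow\mathcal N.$$
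Minimal slopes are additive under tensor products, so $\deg\mathcal N\geq(dj+a)w$. Hence
$$(2j-1)L^2-K_{Y/C}L\geq2(2j-1)dw-(2\gamma-2)w,$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
Put $W=W_k$ and $w=\mu_k\geq0$, so that $w$ is the minimal slope of $W$. Let $Z$ be the fixed divisor of $f^*W\to\omega_{S/C}$, and put
$$L=K-Z,\qquad M=L-wF,\qquad d=LF.$$
The map $f^*W\to L$ is non-zero on every curve, so $M$ is nef, as in \cite{Xia87}. Hence
\begin{equation}\label{KM}
KM=M^2+wd+ZM\geq M^2+wd.
\end{equation}
By Clifford's theorem, $2k-2\leq d\leq2g-2$.

Push $L$ down to the stable model and pull it back as a $\mathbb Q$-divisor $L^+$. Then $L^+\Lambda=0$, and $K-L^+$ is effective. The difference $L^+-L$ is supported on the contracted curves. It is effective because $L$ is nef. Therefore
\begin{equation}\label{plus}
(L^+)^2\geq L^2=M^2+2wd,\qquad L^+\tilde R\geq LR.
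\end{equation}

\smallskip\noindent\emph{Case 1: $\deg\varphi_k=1$.}
Take $j=\lceil(d-1)/(k-2)\rceil$, so that $(j-1)(k-2)<d$. Lemma \ref{lower} and \eqref{KM} give $wd\leq2(j-1)M^2$. Thus $M^2\geq\frac12(k-2)w$. Now Lemma \ref{upper}, with $R=0$ and $P=L^+$, yields
$$(4d+k-2)\,w\leq4d\beta+6n.$$
Since $8(k-1)\leq4d+k-2\leq9g$, the theorem follows in this case.

\smallskip\noindent\emph{Case 2: $\deg\varphi_k=2$.}
The covering involution of the generic fiber extends to an involution $\iota$ of the relatively minimal model $S$. Let $R$ be its fixed curve. The quotient $S/\iota$ has only $A_1$-singularities, and its relative canonical divisor pulls back to $K-R$. Let $Y$ be its minimal resolution, which is crepant.

The rational map defined by $W$ factors through $Y$. It gives a line bundle $L_Y$ of fiber degree $d/2$ as in Lemma \ref{lower}. The push-forward of $L_Y$ to $S/\iota$ pulls back to $L$. So $M_Y=L_Y-wF$ satisfies
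$$2K_{Y/C}M_Y=(K-R)M,\qquad 2M_Y^2\leq M^2.$$
With $j=\lceil(d/2-1)/(k-2)\rceil$, Lemma \ref{lower} and \eqref{KM} give
$$MR\geq wd-2(j-1)M^2.$$
Put $\tau=(k-2)/(4g)<1/4$. Since $(j-1)(k-2)<g$ and $M^2\geq0$, we get
\begin{equation}\label{MR}
M^2+2\tau MR\geq2\tau wd.
\end{equation}

We apply Lemma \ref{upper} twice. For $P=K+\tilde R$ we have $PF\leq4g$, and Lemma \ref{fixed} gives $K^2+KR\leq8g\beta+6n$. As $K$ is nef,
$$K^2\geq KL\geq(2g-2+d)w\geq2gw.$$
Hence
\begin{equation}\label{KR}
KR\leq8g\beta-2gw+6n.
\end{equation}
For $P=L^++\tau\tilde R$, Lemma \ref{fixed} and \eqref{plus} give
$$
M^2+2\tau MR+2w(d+\tau\rho)-\tau^2KR\leq2\beta(d+\tau\rho)+3(1+\tau)n.
$$
Put $A=2d+2\tau d+2\tau\rho+2g\tau^2$. Inserting \eqref{MR} and \eqref{KR}, we obtain
\begin{equation}\label{last}
Aw\leq\big(A-2\tau d+6g\tau^2\big)\beta+(3+3\tau+6\tau^2)n.
\end{equation}
Now $8g\tau=2k-4\leq d$, and $2\tau\rho\leq(k-2)(1+1/g)\leq k-1\leq d/2$. So
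$$
2\tau d-6g\tau^2\geq\tfrac54\tau d,\qquad 2d(1+\tau)\leq A\leq\tfrac{25}8d.
$$
It follows that
$$
\frac{2\tau d-6g\tau^2}{A}\geq\frac{2\tau}5=\frac{k-2}{10g},\qquad
\frac{3+3\tau+6\tau^2}{A}\leq\frac{33}{20d}\leq\frac5{6(k-1)}.
$$
Dividing \eqref{last} by $A$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

The first slopes are controlled by the usual Arakelov inequality with conductor. We recall its proof, since we need it for subbundles.

\begin{lemma}\label{higgs}
Let $f$ be semistable and $\beta\geq0$. Put $T=\sum_{f(F_i)\notin\Sigma}(g-g(F_i))$. If the Higgs field has generic rank $e$ on a subbundle $W\subset E=f_*\omega_{S/C}$, then $\deg W\leq e\beta+T/2$. In particular,
$$\mu_1+\dots+\mu_j\leq j\beta+T/2\qquad(0\leq j\leq g).$$
\end{lemma}

\begin{proof}
Let $\Delta$ be the union of $\Sigma$ and the singular values, and let $\theta:E\to E^\vee\otimes\omega_C(\Delta)$ be the Higgs field. Let $W_0$ be the kernel of $\theta|_W$, and $I\otimes\omega_C(\Delta)$ the saturation of its image. The Higgs bundle $(E\oplus E^\vee,\theta)$ is semistable of degree zero \cite{Sim90}. So $\deg W_0\leq0$ and $\deg W+\deg I\leq0$.

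The residue of $\theta$ at $f(F_i)$ has rank $g-g(F_i)$. Thus the determinant of $W/W_0\to I\otimes\omega_C(\Delta)$ vanishes there to order at least $e-(g-g(F_i))$. Hence
$$\deg W-\deg W_0\leq\deg I+2e\beta+T,$$
and the first assertion follows. It gives the second at the vertices of the Harder--Narasimhan polygon, and then everywhere by linear interpolation.
\end{proof}

Now let $f$ be any fibration with $g\geq2$ and $b\geq1$. Put $r=g-q_f$, $\chi_f=\deg f_*\omega_{S/C}$, and
$$\varepsilon=h^{1,1}(S)-2q_fb-2-\sum_{i=1}^s(\ell(F_i)-1).$$
Theorem 1.4 of \cite{LTYZ} can be written as
\begin{equation}\label{id}
\varepsilon=2r(b-1)+\sum_{i=1}^s\big(g-g(F_i)+N_{\overline F_i}\big)-2\chi_f .
\end{equation}
Here $N_{\overline F_i}=0$ if $F_i$ is semistable.

Let $\Sigma$ consist of the points whose fiber $F$ is not semistable or has $n(F)>g(F)-q_f$. Define $\beta$, $n$ and $T$ as before, and put $\nu_\Sigma=\sum_{f(F_i)\in\Sigma}\nu(F_i)$. Then $n+\nu_\Sigma=\sum_i\nu(F_i)$.

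\begin{lemma}\label{sum}
Let $m\geq3$, and assume that the general fiber has no morphism of degree $e$ onto a curve with $3\leq e<m$. If $3\leq k\leq r$ and $m(k-1)>2g-2$, then
$$
\varepsilon\geq2\sum_{i=k}^r\Big(\frac{i-2}{10g}\,\beta-\frac{5n}{6(i-1)}\Big)-\nu_\Sigma .
$$
\end{lemma}

\begin{proof}
Since $b\geq1$, the Kodaira--Parshin construction gives a cover $C'\to C$, unramified outside $\Sigma$, over which $f$ has a semistable model $f'$. We use the inverse image of $\Sigma$ as the finite set for $f'$. Then $\beta$, $n$ and $T$ are all multiplied by the degree of the cover. Let $\mu_i$ be the slopes of $f'$ divided by this degree. By Fujita's theorem, $\mu_i=0$ for $i>r$.

The difference $\chi_f-\sum\mu_i$ is the sum of the local Chern numbers $\chi_{F_i}$, and $\chi_{F_i}\leq N_{\overline F_i}$ by \cite[Theorem 1.1]{LT13}. So \eqref{id} and Lemma \ref{higgs} give
$$
\varepsilon\geq2r\beta+T-2\sum_{i=1}^r\mu_i-\nu_\Sigma\geq2\sum_{i=k}^r(\beta-\mu_i)-\nu_\Sigma .
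$$
For $i\geq k$ the image of $\varphi_i$ has degree at least $k-1$. Hence $(k-1)\deg\varphi_i\leq2g-2$, and $\deg\varphi_i<m$. By assumption $\deg\varphi_i\leq2$, so Theorem \ref{slope} applies to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{old} we may assume that $g-3q_f-1=3r-2g-1$ is positive. Take $m=3$, for which the hypothesis of Lemma \ref{sum} is empty, and $k=\lfloor(2g-2)/3\rfloor+2$. Then $r-k+1\geq(3r-2g-1)/3>0$. We claim that
\begin{equation}\label{num}
\sum_{i=k}^r\frac{i-2}{10g}\geq\frac{3r-2g-1}{60},\qquad \sum_{i=k}^r\frac5{6(i-1)}\leq\frac12 .
\end{equation}
For $g\geq6$ the first inequality holds because $k-2\geq g/2$. For $g=5$ it reads $\frac2{50}\geq\frac1{60}$ or $\frac5{50}\geq\frac4{60}$. The second follows from
$$
\sum_{i=k}^g\frac1{i-1}\leq\log\frac{2g-1}{2k-3}\leq\log\frac{6g-3}{4g-5}\leq\log\frac95<\frac35 .
$$
Thus $\varepsilon\geq\frac1{30}(g-3q_f-1)\beta-n-\nu_\Sigma$. Finally, $\beta\geq b-1$.
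\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $u=\lfloor(2g-2)/m\rfloor$ and $k=\max\{3,u+2\}$. If $r<k$, then $0\leq r-2\leq2g/m$, and Theorem \ref{old} suffices. Otherwise
$$
2\sum_{i=k}^r(i-2)=(r-1)(r-2)-u(u-1)\geq(r-2)^2-(2g/m)^2.
$$
Since $m(u+1)\geq2g-1$, we also have
$$\sum_{i=k}^r\frac1{i-1}\leq\log\frac{2g-1}{2u+1}\leq\log m .$$
Now apply Lemma \ref{sum}.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{ara}]
Let $\Sigma$ be the set of the $s_1$ points with non-compact Jacobian, and put $x=g\beta-\chi_f$. Here $T=0$, and $\beta>0$ by the Arakelov inequality. Take $k=\lfloor(2g-2)/3\rfloor+2$, so that $\deg\varphi_i\leq2$ for $i\geq k$. Lemma \ref{higgs}, Theorem \ref{slope} and \eqref{num}, with $g$ in place of $r$, give
\begin{equation}\label{x}
x\geq\sum_{i=k}^g(\beta-\mu_i)\geq\frac{g-1}{60}\beta-\frac n2 .
\end{equation}

Let $\delta_1$ be the number of nodes in the fibers of $S$ which separate off a curve of arithmetic genus one. Let $\delta_h$ be the number of the other separating nodes. Then $n\leq\delta_1+\delta_h$. The inequalities of Moriwaki and Miyaoka, in the form given by Lu and Zuo \cite[Theorems 1.3 and 1.4]{LZ13}, say that
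\begin{align*}
K_{S/C}^2&\geq\frac{4(g-1)}g\chi_f+\frac{3g-4}g\delta_1+\frac{7g-16}g\delta_h,\\
K_{S/C}^2&\leq4(g-1)\beta+2\delta_1+3\delta_h .
\end{align*}
Hence $(g-4)(\delta_1+4\delta_h)\leq4(g-1)x$. Substituting in \eqref{x}, we find
$$x\geq\frac{(g-1)(g-4)}{180(g-2)}\beta\geq\frac{g-4}{180}\beta .$$
This is \eqref{eqara}. The second assertion follows from \eqref{id}.
\end{proof}

The usual examples with large $q_f$ are families of covers of a fixed curve. For these, a standard remark on Kodaira--Spencer classes complements Theorem \ref{main} in the range $q_f>(g+2)/3$, with no error term.

\begin{proposition}
Let $f$ be semistable with $b\geq1$ and $1\leq q_f<g$. Assume that there is a morphism $\pi$ from $S$ to a curve $B$ of genus $q_f$ which is non-constant on the general fiber. Then
$$h^{1,1}(S)\geq2q_fb+2+\sum_{i=1}^s(\ell(F_i)-1)+2(3q_f-g-2)(b-1).$$
\end{proposition}

\begin{proof}
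On a general fiber $F$ the map $\pi$ has degree at least two. So its ramification divisor $D$ has degree at most $2g-4q_f+2$. The subsheaf $\omega_F(-D)=\pi^*\omega_B|_F$ lifts to $\Omega^1_S|_F$. Hence the Higgs field kills $H^0(\omega_F(-D))$, and its rank is at most $\deg D$. Apply \eqref{id} and Lemma \ref{higgs}, with $W=E$ and $\Sigma=\emptyset$.
\end{proof}

\section{Examples}

Three known constructions limit further improvements.

\begin{example}\label{ex1}
Let a finite group $G$ act on a curve $F$ of genus $g$, and freely on a curve $C'$. For $S=(F\times C')/G\to C'/G$ we have $s=0$ and $\chi_f=0$. By \eqref{id},
$$h^{1,1}(S)=2q_fb+2+2(g-q_f)(b-1).$$
So the additional term cannot have order larger than $g(b-1)$.
\end{example}

\begin{example}\label{ex2}
Lu and Zuo \cite[Example 8.2]{LZ19} give a semistable family with $g=4$, $b=2$, $q_f=0$, $s_1=0$ and $\chi_f=4$. It attains equality in \eqref{eqold} and in $\chi_f\leq\frac g2(2b-2+s_1)$. Thus no gain as in Corollary \ref{ara} is possible for $g=4$.
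\end{example}

\begin{example}
Let $e=g+1\geq3$. Following Persson \cite{Per82}, consider the plane curve
$$x^{2e}+y^{2e}+z^{2e}=2(x^ey^e+y^ez^e+z^ex^e).$$
It is the pull-back, under the $e$-th power map, of a conic tangent to the coordinate lines. Its singularities are $3e$ points of type $A_{e-1}$. The resolved double plane branched along it has $q=0$ and $h^{1,1}=3e^2-3e+2$, as for a smooth branch curve.

After two blowing-ups, a general pencil of lines gives a fibration of genus $g$ over $\BP^1$. Its fibers contain the $3e(e-1)$ exceptional $(-2)$-curves. Hence
$$h^{1,1}(S)\leq4+\sum_{i=1}^s(\ell(F_i)-1).$$
So for $b=0$ the inequality \eqref{eqold} is within $2$ of being sharp in every genus. No term growing with $g$ or with $\chi_f$ alone can be added to it.
\end{example}

\end{document}
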